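# The semicircle law on short scales without a bootstrap or a concentration inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Erdős, Schlein and Yau that the semicircle law for Wigner matrices holds on scales $\eta\gg N^{-2/3}$. The proof works at one fixed spectral parameter. It uses only the tools of the textbook proof of the global law: the Schur complement formula, the Ward identity, and a fourth moment bound for quadratic forms. Assuming eight finite moments, it gives failure probability $e^{-N\eta\varepsilon/2}$ at accuracy $\varepsilon$. This improves both the hypotheses and the conclusion of the original theorem. For sub-Gaussian entries, a short addendum reaches the scale $(\log N)^2/N$ and shows that all eigenvectors are delocalized.

## 1. Introduction

Let $H=N^{-1/2}(x_{ij})$ be an $N\times N$ Hermitian or real symmetric matrix. We assume that the entries $x_{ij}$, $i\le j$, are independent and that

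$$
\mathbb E x_{ij}=0,\qquad \mathbb E|x_{ij}|^8\le K\quad(i\le j),\qquad \mathbb E|x_{ij}|^2=1\quad (i<j). \tag{1}
$$

For $z=E+i\eta$ with $\eta>0$, put

$$
G=(H-z)^{-1},\qquad m=\frac1N\operatorname{tr}G,\qquad m_{sc}=\int\frac{\rho_{sc}(x)\,dx}{x-z},\qquad \rho_{sc}(x)=\frac{\sqrt{(4-x^2)_+}}{2\pi}.
$$

Let $\mathcal N_I$ be the number of eigenvalues in an interval $I$. Fix $\kappa\in(0,1)$ and set

$$
S_{\kappa,\eta}=\{z:\ |\operatorname{Re}z|\le2-\kappa,\ \ \eta\le\operatorname{Im}z\le1\}.
$$

Positive constants $C,c$ depend only on $K$ and $\kappa$, and may change from line to line.

### Results

**Theorem 1.** *Assume (1). Let $|E|\le2-\kappa$ and $N^{-2/3}\le\eta\le1$, and put $\delta=(N^2\eta^3)^{-1/4}$. Then*

$$
\mathbb E\exp\big(N\eta\,|m(z)-m_{sc}(z)|\big)\le\exp(CN\eta\,\delta). \tag{2}
$$

By the inequalities of Jensen and Markov, (2) gives

$$
\mathbb E|m-m_{sc}|\le C\delta,\qquad \mathbb P\big(|m-m_{sc}|\ge C\delta+t\big)\le e^{-N\eta t}\quad(t\ge0). \tag{3}
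$$

**Corollary 2.** *Assume (1). Let $\eta=\eta(N)\le1$ satisfy $N^{2/3}\eta\to\infty$, and fix $\varepsilon>0$.*

*(a) We have $\sup_{z\in S_{\kappa,\eta}}|\mathbb Em(z)-m_{sc}(z)|\to0$.*

*(b) For all large $N$,*

$$
\mathbb P\Big(\sup_{z\in S_{\kappa,\eta}}|m(z)-m_{sc}(z)|\ge\varepsilon\Big)\le e^{-N\eta\varepsilon/2}.
$$

*(c) If $\ell=\ell(N)\to0$ and $\eta/\ell\to0$, then for all large $N$,*

$$
\mathbb P\Big(\sup_{|E|\le2-\kappa}\Big|\frac{\mathcal N_{[E-\ell,E+\ell]}}{2N\ell}-\rho_{sc}(E)\Big|\ge\varepsilon\Big)\le e^{-N\eta\varepsilon/2}.
$$

Corollary 2 contains the main theorem of Erdős, Schlein and Yau [1, Theorem 4.1 and Corollary 4.2]. They prove (a)–(c) for $\eta\ge N^{-2/3}\log N$, with the weaker probability bound

$$
\exp\big(-cN\eta\varepsilon\min\{(\log N)^{-1},N\eta^2\varepsilon\}\big).
$$

They assume sub-Gaussian entries satisfying a logarithmic Sobolev inequality, and a common off-diagonal density $e^{-g}$ with $g''$ bounded above.

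### Previous proofs

The local law is now known on the optimal scale [3] and with the optimal error [4, 5]. Versions under few moments are in [6, 7]. The aim here is simplicity, so the relevant comparison is with the shortest proofs of a weak local law. Those known to me are listed below.

| Proof | Probabilistic input | Passage to small $\eta$ |
|---|---|---|
| Original proof [1] | A priori density bound via Brascamp–Lieb; norm bound; concentration of $m$ via log-Sobolev; fourth moment of a quadratic form | Induction over dyadic scales |
| Erdős–Schlein–Yau [2], [3, §4] | A priori density bound; norm bound; Bobkov–Götze or Hanson–Wright inequality | Induction over dyadic scales |
| Standard weak law [8, §5], [9, §5] | Large deviation bounds for linear and quadratic forms | Bootstrap |
| Margarint [10] | Resolvent expansions; Efron–Stein inequality for high moments | Bootstrap |
| von Soosten–Warzel [11] | Martingale embedding of the entries; Itô calculus; Hoeffding and Burkholder–Davis–Gundy inequalities | Random characteristic flow and Grönwall's inequality |
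| This paper | Fourth moment of a quadratic form | None needed: $z$ is fixed |

The later proofs in the table reach smaller scales than Theorem 1; Section 5 shows that the present method does too. Their stated failure probabilities are $e^{-c(\log N)^2}$, $Ce^{-c\varepsilon\sqrt{N\eta}}$ or $N^{-D}$. These do not imply the bound of [1] throughout its range.

### What is new

The proof rests on two observations.

1. **Compare square roots.** The usual proofs show that $-1/G_{kk}$ is close to $z+m$ and then invert. The error grows with $\operatorname{Im}m$, and the inversion needs $z+m$ to stay away from zero. The a priori bound and the bootstrap serve to control these two quantities. But the *square roots* of $-1/G_{kk}$ and $z+m$ differ by $O((N\eta)^{-1/2})$ in $L^4$, whatever the size of $m$. This is enough to derive the quadratic equation for $m$.

2. **Take the expectation under a tilted measure.** Removing a row and its column changes the weight $\exp(N\eta|m-m_{sc}|)$ by a factor of at most $e$. A moment bound for one row therefore survives reweighting by it. This turns a bound on the mean into the exponential bound (2).

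I have not found this argument in the literature, nor a bound like (2) under a finite moment assumption.

Both observations have precursors. Shcherbina [12, proof of Proposition 2] cancels the Ward bound against the denominator of the Schur formula to estimate a variance. Exponential tilting is classical, as in Herbst's argument. Chatterjee [13] tests mean-field equations against exponential weights that are insensitive to a single coordinate.

Sections 2–4 prove Theorem 1 and Corollary 2 from scratch. Section 5, which they do not need, also recovers the density bound and the two sup-norm delocalization results of [1]. The auxiliary fluctuation estimate [1, Theorem 3.1] and the separate results of [1, §§6–7] are neither used nor reproved.

## 2. Standard facts

**The semicircle transform.** We have $1+zm_{sc}+m_{sc}^2=0$ and $|m_{sc}|\le1$. For $|E|\le2-\kappa$ and $\eta\le1$ we also have $\operatorname{Im}m_{sc}\ge c$. Indeed, the Poisson kernel puts mass at least $\frac2\pi\arctan\frac\kappa2$ within distance $\kappa/2$ of $E$, where $\rho_{sc}$ is bounded below. Since $1+zm+m^2=(m-m_{sc})(m+z+m_{sc})$, for these $z$ we get

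$$
|m-m_{sc}|\le\frac{|1+zm+m^2|}{\operatorname{Im}m+c}. \tag{4}
$$

**Resolvent identities.** Let $H^{(k)}$ be $H$ with row and column $k$ removed. Put $G^{(k)}=(H^{(k)}-z)^{-1}$ and $m_k=\frac1N\operatorname{tr}G^{(k)}$. The spectral theorem gives the Ward identities

$$
\|G\|_{HS}^2=\frac{N\operatorname{Im}m}{\eta},\qquad \|G^{(k)}\|_{HS}^2=\frac{N\operatorname{Im}m_k}{\eta}. \tag{5}
$$

Let $a$ be column $k$ of $H$ without its diagonal entry. Block inversion gives

$$
w_k:=-\frac1{G_{kk}}=z-H_{kk}+a^*G^{(k)}a,\qquad \operatorname{tr}G-\operatorname{tr}G^{(k)}=-\frac{1+a^*(G^{(k)})^2a}{w_k}. \tag{6}
$$

Here $\operatorname{Im}w_k=\eta(1+\|G^{(k)}a\|^2)$. Also $|a^*(G^{(k)})^2a|\le\|G^{(k)}a\|^2$, because $G^{(k)}$ is normal. Hence

$$
|m-m_k|\le\frac1{N\eta}. \tag{7}
$$

**Fourth moment of a quadratic form.** Let $\xi$ have independent centered coordinates with $\mathbb E|\xi_i|^2=1$ and $\mathbb E|\xi_i|^8\le K$. For every deterministic complex matrix $A$,

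$$
\mathbb E|\xi^*A\xi-\operatorname{tr}A|^4\le C\|A\|_{HS}^4. \tag{8}
$$

This is classical [14, Lemma B.26]. We include a proof. For complex $X,Y$, expanding $(|X|^2+2\operatorname{Re}\bar XY+|Y|^2)^2$ gives

$$
|X+Y|^4\le|X|^4+4|X|^2\operatorname{Re}(\bar XY)+8|X|^2|Y|^2+3|Y|^4 .
$$

If $\mathbb E[Y\mid X]=0$, taking expectations and using Cauchy–Schwarz yields $\|X+Y\|_4^2\le\|X\|_4^2+4\|Y\|_4^2$. By induction, martingale differences satisfy $\|\sum Y_i\|_4^2\le4\sum\|Y_i\|_4^2$. Now write

$$
\xi^*A\xi-\operatorname{tr}A=\sum_iA_{ii}(|\xi_i|^2-1)+\sum_i\bar\xi_i\sum_{j<i}A_{ij}\xi_j+\sum_j\xi_j\sum_{i<j}A_{ij}\bar\xi_i .
$$

Apply the martingale inequality once to the first sum. For each of the other two, apply it to the outer sum and then, using independence, to the inner sum. Each of the three sums has squared $L^4$ norm at most $C\|A\|_{HS}^2$, which proves (8).

## 3. Proof of Theorem 1

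Write $\mathbb E_k$ for expectation conditional on $H^{(k)}$. The numbers $w_k$, $w:=z+m$ and $u_k:=z+m_k$ lie in the upper half-plane. Using principal square roots, define

$$
d_k=|\sqrt{w_k}-\sqrt w\,|.
$$

**Step 1: one row.** If $p,q$ lie in the upper half-plane, then $\sqrt p,\sqrt q$ lie in the first quadrant. So $|\sqrt p+\sqrt q|^2\ge|p|+|q|$, and

$$
|\sqrt p-\sqrt q|^2\le\frac{|p-q|^2}{|p|+|q|}\le\min\Big\{\frac{|p-q|^2}{\operatorname{Im}q},\ |p-q|\Big\}. \tag{9}
$$

By (6), with $\xi=\sqrt N a$,

$$
w_k-u_k=-\frac{x_{kk}}{\sqrt N}+\frac{\xi^*G^{(k)}\xi-\operatorname{tr}G^{(k)}}N .
$$

Since $x_{kk}$ and $\xi$ are independent of $H^{(k)}$, (8) and (5) give

$$
\mathbb E_k|w_k-u_k|^4\le C\Big(\frac1N+\frac{\operatorname{Im}m_k}{N\eta}\Big)^2=C\Big(\frac{\operatorname{Im}u_k}{N\eta}\Big)^2 .
$$

By the triangle inequality, (9) and (7),

$$
d_k\le\frac{|w_k-u_k|}{\sqrt{\operatorname{Im}u_k}}+\frac1{\sqrt{N\eta}} .
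$$

The unknown factor $\operatorname{Im}u_k$ cancels, and we obtain

$$
\mathbb E_k\,d_k^4\le\frac{C}{(N\eta)^2}. \tag{10}
$$

**Step 2: a deterministic bound.** Put $r_k=\sqrt w/\sqrt{w_k}-1$. Then

$$
|r_k|^2=d_k^2\,|G_{kk}|,\qquad 1+wG_{kk}=1-\frac w{w_k}=-2r_k-r_k^2 .
$$

Averaging over $k$ and using Cauchy–Schwarz,

$$
|1+zm+m^2|\le2\sqrt T+T,\qquad\text{where }\ T=\frac1N\sum_kd_k^2\,|G_{kk}|. \tag{11}
$$

Put $y=\operatorname{Im}m$ and $D=\frac1{N\eta}\sum_kd_k^4$. By (5) we have $\frac1N\sum_k|G_{kk}|^2\le y/\eta$, so Cauchy–Schwarz gives $T\le\sqrt{Dy}$. Now (4) yields

$$
|m-m_{sc}|\le\frac{2(Dy)^{1/4}+(Dy)^{1/2}}{y+c}\le C\big(D^{1/4}+D^{1/2}\big). \tag{12}
$$

**Step 3: tilting.** Let $\phi:\mathbb C\to\mathbb R$ be 1-Lipschitz. Put $f=N\eta\,\phi(m)$, which is a bounded random variable. Define a probability measure $\mathbb Q$ by

$$
\mathbb E_{\mathbb Q}Y=\frac{\mathbb E[Ye^f]}{\mathbb Ee^f}.
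$$

Jensen's inequality gives $1/\mathbb Ee^f=\mathbb E_{\mathbb Q}e^{-f}\ge e^{-\mathbb E_{\mathbb Q}f}$. That is,

$$
\mathbb E\exp\big(N\eta\,\phi(m)\big)\le\exp\big(N\eta\,\mathbb E_{\mathbb Q}\phi(m)\big). \tag{13}
$$

The variable $f_k=N\eta\,\phi(m_k)$ depends only on $H^{(k)}$, and $|f-f_k|\le1$ by (7). Suppose that $Y\ge0$ and that $\mathbb E_kY\le\beta$ for a deterministic $\beta$. Then

$$
\mathbb E[Ye^f]\le e\,\mathbb E[Ye^{f_k}]\le e\beta\,\mathbb Ee^{f_k}\le e^2\beta\,\mathbb Ee^f,\qquad\text{so}\qquad \mathbb E_{\mathbb Q}Y\le e^2\beta. \tag{14}
$$

Take $\phi(u)=|u-m_{sc}|$. By (10) and (14),

$$
\mathbb E_{\mathbb Q}D\le \frac{C}{N^2\eta^3}=C\delta^4 .
$$

By (12), Jensen's inequality and $\delta\le1$, it follows that $\mathbb E_{\mathbb Q}|m-m_{sc}|\le C\delta$. Inserting this in (13) proves (2). ∎

## 4. Proof of Corollary 2

We have $\delta\to0$ uniformly on $S_{\kappa,\eta}$, so (a) follows from (3).

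For (b), choose an $N^{-2}$-net of the rectangle $S_{\kappa,\eta}$ with at most $CN^4$ points. On this rectangle, $m-m_{sc}$ is Lipschitz with constant $2\eta^{-2}\le2N^{4/3}$. Suppose the supremum is at least $\varepsilon$ and $N$ is large. Then $|m-m_{sc}|\ge C\delta+3\varepsilon/4$ at some point of the net. By (3), and since $N\eta\ge N^{1/3}$, this has probability at most

$$
CN^4e^{-3N\eta\varepsilon/4}\le e^{-N\eta\varepsilon/2}.
$$

For (c), apply (b) with $\kappa/2$, and work on the event that $|m-m_{sc}|<\varepsilon$ throughout $S_{\kappa/2,\eta}$. For $|E|\le2-\kappa$, put

$$
I=[E-\ell,E+\ell],\qquad \tau=\sqrt{\eta\ell},\qquad \psi(\lambda)=\frac1\pi\int_I\frac{\eta\,dx}{(\lambda-x)^2+\eta^2}.
$$

Let $s$ be the distance from $\lambda$ to the nearer endpoint of $I$. If $\lambda\in I$, then $1-\psi(\lambda)\le\eta/s\le\eta\ell/s^2$. If $\lambda\notin I$, then $\psi(\lambda)\le\eta\ell/s^2$. Hence

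$$
|\mathbf 1_I(\lambda)-\psi(\lambda)|\le\min\Big\{1,\frac{\tau^2}{s^2}\Big\}\le\frac{2\tau^2}{s^2+\tau^2}.
$$

For large $N$, the points $E\pm\ell+i\tau$ and the segment $I+i\eta$ lie in $S_{\kappa/2,\eta}$. Averaging the last inequality over the eigenvalues gives

$$
\Big|\frac{\mathcal N_I}N-\frac1\pi\int_I\operatorname{Im}m(x+i\eta)\,dx\Big|\le2\tau\sum_\pm\operatorname{Im}m(E\pm\ell+i\tau)\le4\tau(1+\varepsilon)=o(\ell).
$$

Since $\rho_{sc}$ is bounded and uniformly continuous, $\frac1\pi\operatorname{Im}m_{sc}(x+i\eta)=\rho_{sc}(E)+o(1)$ uniformly in $E$ and $x\in I$. Dividing by $2\ell$, we obtain

$$
\sup_{|E|\le 2-\kappa}\Big|\frac{\mathcal N_I}{2N\ell}-\rho_{sc}(E)\Big|\le\frac\varepsilon\pi+o(1)<\varepsilon .
$$

All the $o(1)$ terms are deterministic, so (c) follows. ∎

This completes the proof of the main theorem of [1].

## 5. Addendum: smaller scales and eigenvectors

The exponent $2/3$ comes only from the Cauchy–Schwarz bound on $T$ in Step 2. With lighter tails we can estimate $T$ more efficiently. In this section, assume in addition that each $x_{ij}$ has independent real and imaginary parts, and that $\mathbb E\exp(|x_{ij}|^2/K)\le2$. The matrices of [1] satisfy this for some $K$, by condition (C2) there.

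**Theorem 3.** *Under these assumptions, the following hold for large $N$.*

*(a) For $|E|\le2-\kappa$ and $(\log N)^2/N\le\eta\le1$, the bound (2) holds with $\delta$ replaced by $\gamma=(\log N)/\sqrt{N\eta}$.*

*(b) With probability at least $1-e^{-c(\log N)^2}$, every unit eigenvector $v$ of $H$ satisfies $\|v\|_\infty\le C(\log N)/\sqrt N$.*

Part (b) implies [1, Proposition 5.3], which gives the bound $CN^{-1/3}\log N$ in the bulk. It also implies [1, Theorem 5.1], which gives $Cq(\log N)/\sqrt N$ for all but a fraction $C/q$ of the eigenvectors. Complete delocalization is itself well known [2, 3, 9].

We use two standard results, in this section only.

- **Hanson–Wright inequality** [15, Theorem 1.1]. Let the real vector $\xi$ have independent centered coordinates with $\mathbb E\exp(\xi_i^2/K)\le2$, and let $A$ be a real matrix. Then
$$
\mathbb P\big(|\xi^*A\xi-\mathbb E\,\xi^*A\xi|>t\big)\le2\exp\big(-c\min\{t^2/\|A\|_{HS}^2,\ t/\|A\|\}\big).
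$$
Splitting into real and imaginary parts gives the same bound, with prefactor $4$, for complex $A$ and our complex vectors.

- **Norm bound.** There is $L=L(K)$ with $\mathbb P(\|H\|>L)\le Ce^{-N}$. This is [16, Theorem 4.4.5], applied to the real and imaginary parts of the two triangular halves of $H$.

*Proof of Theorem 3.* We begin with two estimates valid at every $z$ in the upper half-plane. Let $s\ge1$. By the Hanson–Wright inequality, (5), the bound $\|G^{(k)}\|\le1/\eta$ and the tail of $x_{kk}$,

$$
|w_k-u_k|\le C\max\Big\{\sqrt{\frac{s\operatorname{Im}u_k}{N\eta}},\ \frac s{N\eta}\Big\}
$$

with conditional probability at least $1-Ce^{-s}$ given $H^{(k)}$. On this event, (9) and (7) give $d_k^2\le Cs/(N\eta)$. Therefore

$$
\mathbb E_k\exp(cN\eta\,d_k^2)\le C. \tag{15}
$$

Next, put $d=\max_kd_k$. If $|w|\ge(1+d)^2$, then every $|w_k|\ge1$, so $|m|\le1$. Otherwise $\operatorname{Im}m\le|w|<(1+d)^2$. In both cases,

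$$
\operatorname{Im}m\le(1+d)^2. \tag{16}
$$

Now fix $z=E+i\eta$ with $E\in\mathbb R$ and $(\log N)^2/N\le\eta\le1$. Let $\phi$ and $\mathbb Q$ be as in Step 3. Put $z_j=E+i2^j\eta$ for integers $0\le j\le\log_2(1/\eta)$. If $\lambda$ is real and $2^j\eta\le|\lambda-z|<2^{j+1}\eta$, then $|\lambda-z|^{-1}\le4\operatorname{Im}(\lambda-z_j)^{-1}$. Writing $\lambda_\alpha$ for the eigenvalues of $H$, we get

$$
\Gamma:=\frac1N\sum_k|G_{kk}(z)|\le\frac1N\sum_\alpha\frac1{|\lambda_\alpha-z|}\le1+4\sum_j\operatorname{Im}m(z_j).
$$

By (15) at $z_j$ and (14), we have $\mathbb E_{\mathbb Q}\exp(cN\eta\,d(z_j)^2)\le CN$. Integrating the resulting tail bound gives

$$
\|d(z_j)^2\|_{L^2(\mathbb Q)}\le\frac{C\log N}{N\eta}\le C .
$$

With (16), this yields $\|\Gamma\|_{L^2(\mathbb Q)}\le C\log N$. Since $T\le d(z)^2\Gamma$, Cauchy–Schwarz gives $\mathbb E_{\mathbb Q}T\le C\gamma^2$. As $\gamma\le 1$, (11) now implies

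$$
\mathbb E_{\mathbb Q}|1+zm+m^2|\le C\gamma. \tag{17}
$$

For (a), take $\phi(u)=|u-m_{sc}|$ and combine (4), (17) and (13).

For (b), let $|E|\le L$ and $b=1/(2L+4)$, and take $\phi(u)=(b-|z+u|)_+$. If $|w|<b$, then $|m|\le L+2$, and so $|1+wm|\ge\frac12\ge b$. Thus $\phi(m)\le|1+zm+m^2|$ always. By (17), (13) and Markov's inequality,

$$
\mathbb P(|w|\le b/2)\le\exp\big(-N\eta\,(b/2-C\gamma)\big).
$$

Choose $\eta=M(\log N)^2/N$, with the constant $M\ge1$ so large that $C\gamma\le b/4$. By (15), we also have $\mathbb P(d>\sqrt b/5)\le CNe^{-cN\eta}$. Outside these two events,

$$
|w_k|^{1/2}\ge\sqrt{b/2}-\sqrt b/5\ge\sqrt b/2,
$$

so $|G_{kk}|\le4/b$ for all $k$.

Take a union bound over an $\eta$-net of energies in $[-L,L]$, and use the norm bound. With probability at least $1-e^{-c(\log N)^2}$, every eigenvalue lies within $\eta$ of an energy $E$ at which $\max_k|G_{kk}(E+i\eta)|\le4/b$. For a corresponding unit eigenvector $v$, the spectral theorem gives

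$$
|v_k|^2\le2\eta\operatorname{Im}G_{kk}(E+i\eta)\le\frac{8\eta}b=\frac{C(\log N)^2}N. \qquad ∎
$$

**Remark.** The density bound [1, Theorem 2.1], which is an input to the original proof, follows here from (15) and (16). Let $I$ have midpoint $E$ and length $\eta\ge(\log N)/N$. Then $\mathcal N_I\le\frac54N\eta\operatorname{Im}m\le\frac54N\eta(1+d)^2$. Hence, for all large $t$,

$$
\mathbb P(\mathcal N_I\ge tN\eta)\le CNe^{-ctN\eta}\le e^{-ctN\eta/2}.
$$
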